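\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\nc}{\newcommand}
\nc{\kk}{\mathsf{k}}
\nc{\PP}{\mathbb{P}}
\nc{\BP}{\mathbf{P}}
\nc{\D}{\mathcal{D}}
\nc{\CA}{\mathcal{A}}
\nc{\CB}{\mathcal{B}}
\nc{\CC}{\mathcal{C}}
\nc{\CE}{\mathcal{E}}
\nc{\CH}{\mathcal{H}}
\nc{\CK}{\mathcal{K}}
\nc{\CL}{\mathcal{L}}
\nc{\CO}{\mathcal{O}}
\nc{\CR}{\mathcal{R}}
\nc{\CS}{\mathcal{S}}
\nc{\CT}{\mathcal{T}}
\nc{\CU}{\mathcal{U}}
\nc{\CW}{\mathcal{W}}
\nc{\CX}{\mathcal{X}}
\nc{\Cl}{\mathcal{C}\ell}
\nc{\FS}{\mathsf{S}}
\nc{\fg}{\mathfrak{g}}
\nc{\ft}{\mathfrak{t}}
\nc{\eps}{\varepsilon}
\nc{\CHom}{\mathcal{H}\mathit{om}}
\nc{\CExt}{\mathcal{E}\mathit{xt}}
\nc{\CEnd}{\mathcal{E}\mathit{nd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
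\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\LGr}{LGr}

\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Hyperplane sections and Clifford algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the first block of a Lefschetz decomposition of a smooth projective variety is generated by an exceptional pair of vector bundles. We prove that the homological projective dual is a normal projective variety with an explicit sheaf of generalized Clifford algebras. This provides the compact dual whose existence was expected by Kuznetsov. The result extends to a class of longer collections, and gives the duals of the orthogonal Grassmannians $\OGr(2,2m+1)$ and of the adjoint varieties of types $F_4$ and $G_2$.
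\end{abstract}

\maketitle
{\small\tableofcontents}

\section*{Introduction}

Homological projective duality describes the derived categories of all linear sections of a variety $X\to\PP(V)$ in terms of a single category $\CC$ over the dual space $\PP(V^*)$. This description is geometric only to the extent that $\CC$ is. The model example is the double Veronese embedding. Its linear sections are intersections of quadrics, and $\CC$ is the derived category of modules over a sheaf of even Clifford algebras \cite{BO,K3}.

Kuznetsov \cite{K1} extended this picture to smooth projective varieties with $\omega_X\cong\CO_X(-i)$ which carry an exceptional collection of vector bundles
\[
(E_1,E_2,E_1(1),E_2(1),\dots,E_1(i-1),E_2(i-1)).\tag{$*$}
\]
His main theorem is conditional. One has to find a variety with an Azumaya algebra, projective over the complement of a closed set $\mathbf Z\subset\PP(V^*)$, and to verify five further conditions, called (C.4)--(C.8) there. The theorem then describes those linear sections which have expected dimension and avoid~$\mathbf Z$. He expected that a compact dual always exists.

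The general theory developed afterwards \cite{K2,JLX,Re,P} removes all restrictions on the linear section, but it does so by replacing the dual variety with the abstract category $\CC$. As far as we know, $\CC$ has been identified with a category of modules over a sheaf of algebras only family by family; see \cite{K3,BBF,RS,KP}. We prove that for a collection of the form $(*)$ such an identification always exists.

\begin{theo}\label{thA}
Assume that the image of $X$ spans $\PP(V)$ and that $(*)$ is full. Put $N=\dim V$. Then there is a normal projective variety $Y$, finite over $\PP(V^*)$, with $\dim Y=\dim X+N-2i$ and $\omega_Y\cong\CO_Y(i-N)$. It carries a Cohen--Macaulay sheaf of algebras $\Cl$ of finite global dimension, which is Azumaya over the smooth locus, and two locally projective modules $P_1,P_2$. For every subspace $L\subset V^*$ of dimension~$r$,
\[
\begin{array}{lll}
\D^b(X_L)&=\langle \D^b(Y_L,\Cl),E_1(1),E_2(1),\dots,E_1(i-r),E_2(i-r)\rangle&\text{if }r\le i,\\[2pt]
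\D^b(Y_L,\Cl)&=\langle \D^b(X_L),P_2(i-r),P_1(i-r),\dots,P_2(-1),P_1(-1)\rangle&\text{if }r\ge i.
\end{array}
\]
\end{theo}

Here $X_L$ and $Y_L$ are the mutually orthogonal linear sections, taken in the derived sense if their dimension is not the expected one. The algebra $\Cl$ is given by generators and quadratic relations, which are read off from the maps $E_1\to E_2\to E_1(1)\to E_2(1)$.

The theorem is sharp in two respects. Fullness of $(*)$ is necessary, since it is the case $L=0$ of the conclusion. And $\Cl$ cannot be replaced by an Azumaya algebra. We show that any dual in the sense of \cite{K1} is an open part of $(Y,\Cl)$, and that there is no compact Azumaya dual when $Y$ is singular.

Our main result, theorem~\ref{main}, goes further in two directions. For a pair of bundles it allows a non-rectangular Lefschetz decomposition and makes no assumption on $\omega_X$. In the rectangular case it allows any number of bundles, provided that they can be arranged in levels so that the twist by $\CO_X(1)$ raises the level by two. The second extension has the following consequence.

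\begin{theo}\label{thB}
Let $X\subset\PP(\fg)$ be the adjoint variety of a complex simple Lie algebra of type $B_m$ $(m\ge3)$, $F_4$ or $G_2$. Then its homological projective dual is $(Y,\Cl)$, where $Y\to\PP(\fg^*)$ is a flat covering of degree $m$, $3$ or $2$ respectively. For $X=\OGr(2,2m+1)$ it is obtained by adjoining the square of an eigenvalue.
\end{theo}

The case of $\OGr(2,2m+1)$ answers a question posed in the introduction of \cite{K4}. For $G_2$ the dual was found in \cite{K1} only away from a set $\mathbf Z$ of codimension three.

Several ideas come from earlier work. The linear sections are handled by the abstract duality theorem of \cite{K2,P}; what is new is the description of $\CC$. The view of Clifford algebras as Koszul duals goes back to Kapranov \cite{Ka}, and it produces $A_\infty$-algebras for higher Veronese embeddings in \cite{BDFIK}. The computation of the Serre functor in the rectangular case follows \cite{K5}. The higher homotopies of section~5 are those of Shamash \cite{Sh} and Eisenbud \cite{E}. Levels on helices appear in \cite{BS}, and the relation of Calabi--Yau algebras to symmetric orders in \cite{IR}. A different construction of t-structures on semiorthogonal components is given in \cite{KLP}.

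Section~1 contains the precise statement and section~2 the background. In section~3 we prove that $\CC$ is the derived category of a sheaf of algebras, and in section~4 we pass to linear sections. In section~5 we compute the algebra and study its centre. Section~6 contains examples.

\section{Statement of results}

The base field $\kk$ is algebraically closed of characteristic zero. We start with the following {\bf data}:
\begin{itemize}
\item a connected smooth projective variety $X$ with a morphism $f:X\to\PP(V)$;
\item exceptional vector bundles $E_1,\dots,E_s$ on $X$;
\item integers $\ell_1\le\dots\le\ell_s$, called the {\sf levels}.
\end{itemize}
Put $N=\dim V$, $\BP=\PP(V^*)$ and $\CO_X(1)=f^*\CO(1)$. We impose three {\bf conditions}:
\begin{enumerate}
\item[(H.1)] the image of $f$ spans $\PP(V)$;
\item[(H.2)] $\Ext^\bullet(E_a,E_b(k))=0$ whenever $a\ne b$, $k\ge0$ and $\ell_b+2k\le\ell_a$;
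\item[(H.3)] $\CA_0=\langle E_1,\dots,E_s\rangle$ is the first block of a Lefschetz decomposition
\[
\D^b(X)=\langle\CA_0,\CA_1(1),\dots,\CA_{i-1}(i-1)\rangle,\qquad
\CA_0\supset\dots\supset\CA_{i-1}\ne0,\qquad i<N.
\]
\end{enumerate}
We consider two cases:
\begin{enumerate}
\item[(P)] $s=2$ and $(\ell_1,\ell_2)=(-1,0)$;
\item[(R)] $\CA_0=\dots=\CA_{i-1}$ and $\omega_X\cong\CO_X(-i)$.
\end{enumerate}
In case (P), condition (H.2) says only that $(E_1,E_2)$ is an exceptional pair.

The inequality $i<N$ is the usual standing assumption of homological projective duality. It is automatic in case (R) if $s\ge2$. Indeed, if $i\ge N$, then Beilinson's theorem gives $f_*(E_a^*\otimes E_b)\cong\RHom(E_a,E_b)\otimes\CO$. So $(E_1,E_2)$ restricts to an exceptional pair on a general fibre of $f$. This fibre has trivial canonical class, so by Serre duality it is a point, which is absurd.

Let $\CL=\CO_X(1)\boxtimes\CO_\BP(1)$, and let $w\in H^0(X\times\BP,\CL)$ be the tautological section. Its zero locus $\alpha:\CX\hookrightarrow X\times\BP$ is the universal hyperplane section. The projection $\pi:\CX\to X$ is a projective bundle, and $\CX$ is flat over $\BP$ by (H.1). The {\sf dual category} is
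\[
\CC=\{G\in\D^b(\CX)\mid\alpha_*G\in\CA_0\boxtimes\D^b(\BP)\}.
\]

We now define the algebra. For $d=1,2$ put
\[
\CW^d=\bigoplus_{k\ge0,\ \ell_b+2k-\ell_a=d}\Hom(E_a,E_b(k))^*\otimes\CO_\BP(-k).
\]
This is a bimodule over $\CO_\BP^s=\bigoplus\CO_\BP e_a$, where the $e_a$ are orthogonal idempotents and the displayed summand is $e_a\CW^de_b$. Composition of morphisms dualizes to a map $\mu:\CW^2\to\CW^1\otimes_{\CO^s}\CW^1$. The maps $V^*\to\Hom(E_a,E_a(1))$, together with $V\otimes\CO_\BP(-1)\to\CO_\BP$, give a map $\nu:\CW^2\to\CO_\BP^s$.

\begin{definition}
The {\sf Clifford algebra} $\Cl$ of the collection is the quotient of the tensor algebra of $\CW^1$ over $\CO_\BP^s$ by the ideal generated by the image of $\mu-\nu$. We denote by $g:Y\to\BP$ the relative spectrum of its centre.
\end{definition}

All modules are right modules. In case (P), a $\Cl$-module is a pair of sheaves $M_1,M_2$ on $\BP$ with a matrix factorization of $w$ of the form
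\[
E_1\boxtimes M_1\to E_2\boxtimes M_2\to E_1(1)\boxtimes M_1(1).
\]

For $L\subset V^*$ let $X_L=X\times_{\PP(V)}\PP(L^\perp)$ be the derived fibre product. Let $\D^b(Y_L,\Cl)$ be the category of modules with bounded coherent cohomology over the derived restriction of $\Cl$ to $\PP(L)$.

\begin{theorem}\label{main}
Assume {\rm(H.1)--(H.3)} and either {\rm(P)} or {\rm(R)}.

$1)$ The algebra $\Cl$ is coherent, Cohen--Macaulay and of finite global dimension. There is a $\BP$-linear equivalence $\CC\simeq\D^b(Y,\Cl)$. The dual Lefschetz decomposition
\[
\D^b(Y,\Cl)=\langle\CB_{j-1}(1-j),\dots,\CB_1(-1),\CB_0\rangle
\]
has $\CB_0=\langle P_s,\dots,P_1\rangle$, where $P_a=e_a\Cl$. In case {\rm(R)} all $\CB_k$ are equal and $j=N-i$.

$2)$ The scheme $Y$ is an irreducible normal projective variety with rational singularities, finite over $\BP$, and $\Cl$ is generically Azumaya over $Y$. In case {\rm(R)} we have $\dim Y=\dim X+N-2i$ and $\omega_Y\cong\CO_Y(i-N)$, and the Azumaya locus is the smooth locus of $Y$.

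$3)$ For every subspace $L\subset V^*$ of dimension $r$ there is a category $\CC_L$ with
\begin{align*}
\D^b(X_L)&=\langle\CC_L,\CA_r(1),\dots,\CA_{i-1}(i-r)\rangle,\\
\D^b(Y_L,\Cl)&=\langle\CC_L,\CB_{j-1}(N-r-j),\dots,\CB_{N-r}(-1)\rangle.
\end{align*}
Each derived section coincides with the ordinary one if the latter has expected dimension.
\end{theorem}

Theorem~\ref{thA} is the case in which both (P) and (R) hold. The proof has four steps.

\begin{description}
\item[Step 1] We choose a generator of $\CC$ over $\BP$. Using (H.2), we show that its DG algebra of endomorphisms $\CR$ has no positive cohomology. This gives a t-structure on $\CC$.
\item[Step 2] Using (P) or (R), we show that the Serre functor of $\CC$ is t-exact up to a shift.
\item[Step 3] We deduce that $\CR$ has no negative cohomology either, and is Cohen--Macaulay.
\item[Step 4] We identify the heart of the t-structure with the category of $\Cl$-modules.
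\end{description}

\section{Homological background}

Triangulated categories and linear functors between them are enhanced, as in \cite{P}. Functors between derived categories are derived. We write $K^\vee$ for the derived dual of a complex on $\BP$.

\subsection{Homological projective duality}

We use the following results of Kuznetsov \cite{K2}, in the form given by Perry \cite[Theorems~1.4, 8.7 and 8.9]{P}; see also \cite[\S2.1]{KP}. Objects of $\CC$ are twisted by $\CO_\BP(1)$.

\begin{theorem}\label{hpd}
Assume {\rm(H.3)}.

$(a)$ There is a $\BP$-linear semiorthogonal decomposition
\[
\D^b(\CX)=\langle\CC,\alpha^*(\CA_1(1)\boxtimes\D^b(\BP)),\dots,\alpha^*(\CA_{i-1}(i-1)\boxtimes\D^b(\BP))\rangle.
\]

$(b)$ Let $\gamma^*$ be the left adjoint of the embedding $\gamma$ of $\CC$. Then $\gamma^*\pi^*$ is fully faithful on $\CA_0$. Its image $\CB_0$ is the largest block of a decomposition $\CC=\langle\CB_{j-1}(1-j),\dots,\CB_0\rangle$ with $j<N$ and with admissible $0\ne\CB_{j-1}\subset\dots\subset\CB_0$. If all $\CA_k$ are equal, then so are all $\CB_k$, and $j=N-i$.

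$(c)$ The dual category of $\CC$ with respect to this decomposition is $\D^b(X)$.

$(d)$ For every $L\subset V^*$ of dimension $r$ there are decompositions
\begin{align*}
\Perf(X_L)&=\langle\CK_L,\CA_r(1),\dots,\CA_{i-1}(i-r)\rangle,\\
\CC\otimes_{\Perf(\BP)}\Perf(\PP(L))&=\langle\CB_{j-1}(N-r-j),\dots,\CB_{N-r}(-1),\CK'_L\rangle
\end{align*}
and an equivalence $\CK_L\simeq\CK_L'$.
\end{theorem}

\subsection{Linear categories}

By $(a)$, the Ind-completion of $\CC$ is
\[
\widehat\CC=\{G\in\D_{qc}(\CX)\mid\alpha_*G\in\CA_0\boxtimes\D_{qc}(\BP)\}.
\]
For $G\in\D^b(\CX)$ and $G'\in\D_{qc}(\CX)$, let $\CHom_\BP(G,G')$ be the pushforward to $\BP$ of the derived local $\Hom$.

Let $\gamma^!$ be the right adjoint of $\gamma$, and put $\FS=\gamma^!(-\otimes\omega_{\CX/\BP})[\dim X-1]$. Then $\FS_\CC=\FS\otimes\omega_\BP[N-1]$ is the Serre functor of $\CC$. So $\FS$ is a $\BP$-linear autoequivalence of $\CC$, and Grothendieck duality gives
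\begin{equation}\label{serre}
\CHom_\BP(G',G)^\vee\cong\CHom_\BP(G,\FS G')\qquad\text{for }G,G'\in\CC.
\end{equation}

We use the standard derived Morita theorem \cite[\S\S4.8.5, 7.1.1, 7.1.2]{L} in the following form.

\begin{lemma}\label{morita}
Let $P\in\CC$ be such that $M=\CHom_\BP(P,-)$ is conservative on $\widehat\CC$. Put $\CR=\CHom_\BP(P,P)$. Then $M$ is a $\BP$-linear equivalence of $\widehat\CC$ with the derived category of quasicoherent $\CR$-modules. It identifies $\CC$ with the perfect modules and is compatible with base change. If $\CR\in\D^{\le0}(\BP)$, then $\widehat\CC$ has a t-structure for which $M$ is t-exact, and its heart is the category of quasicoherent $\CH^0(\CR)$-modules.
\end{lemma}

\subsection{Exceptional pairs}

Let $\CA\subset\D^b(X)$ be generated by an exceptional pair, and let $Q$ be the sum of its two members. Then $\Lambda=\Ext^\bullet(Q,Q)$ is the path algebra of a Kronecker quiver with graded arrows. For $T\in\CA$ let $\bar T$ be the graded $\Lambda$-module $\Ext^\bullet(Q,T)$.

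\begin{lemma}\label{kron}
$(a)$ Every nonzero admissible subcategory of $\CA$ contains an exceptional object.

$(b)$ Let $T\in\CA$ be exceptional. Let $C,C'\in\CA$ be indecomposable objects such that $\bar C$ and $\bar C'$ lie in degree zero and have proportional dimension vectors. Then $\Ext^p(T,C)\ne0$ if and only if $\Ext^p(T,C')\ne0$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is hereditary, every $T$ is the cone of a map between sums of shifts of the two generators which realizes a projective resolution of $\bar T$. This gives an exact sequence of graded spaces
\begin{equation}\label{uc}
0\to\Ext^1_\Lambda(\bar T,\bar C)[-1]\to\Ext^\bullet(T,C)\to\Hom_\Lambda(\bar T,\bar C)\to0.
\end{equation}
The outer terms are the spaces computed for ungraded modules, with their natural gradings. It follows that $T$ is indecomposable if and only if $\bar T$ is indecomposable as a graded module. By \cite{GG} this is the same as being indecomposable as an ungraded module.

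An indecomposable $\Lambda$-module $Z$ with $\Ext^1_\Lambda(Z,Z)=0$ is preprojective or preinjective \cite{Ri}. So it lies on no cycle of nonzero non-isomorphisms between indecomposables \cite[Chapter~VIII]{ARS}. Hence $\End_\Lambda(Z)=\kk$. Moreover, by the Auslander--Reiten formula, for every indecomposable $Z'$ at least one of $\Hom_\Lambda(Z,Z')$ and $\Ext^1_\Lambda(Z,Z')$ vanishes.

$(a)$ Let $T\ne0$ be the image of $Q$ under the left adjoint of the embedding of the subcategory. The unit $Q\to T$ induces an isomorphism $\Ext^\bullet(T,T)\to\Ext^\bullet(Q,T)$, which factors through $\Hom_\Lambda(\bar T,\bar T)$. So $\Ext^1_\Lambda(\bar T,\bar T)=0$ by \eqref{uc}, and every indecomposable summand of $T$ is exceptional.

$(b)$ By \eqref{uc} the module $\bar T$ is indecomposable and has no self-extensions. So one of the outer terms of \eqref{uc} vanishes. The projective resolution of $\bar T$ shows that the difference of their Poincar\'e polynomials is linear in the dimension vector of $\bar C$. This difference is therefore the same for $C$ and $C'$ up to a positive factor. Its sign tells which term survives, and its monomials tell in which degrees.
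\end{proof}

\section{The universal hyperplane section}

From now on we assume (H.1)--(H.3).

\subsection{Notation}

Put $S_a=E_a[-\ell_a]$. Sheaves have no negative extensions, so (H.2) gives
\begin{equation}\label{ineq}
\Ext^p(S_a,S_b(k))=0\quad\text{for }k\ge0,\ p\le-2k,\quad\text{unless }a=b\text{ and }k=p=0.
\end{equation}
By the case $k=0$, the $S_a$ are the simple objects of the heart of a bounded t-structure on $\CA_0$. An object $T\in\CA_0$ lies in $\CA_0^{\le0}$ if and only if $\Ext^{<0}(T,S_b)=0$ for all $b$.

Let $(Q_s,\dots,Q_1)$ be the dual exceptional collection in $\CA_0$, so that $\RHom(Q_a,S_b)$ is $\kk$ for $a=b$ and zero otherwise. Then $Q_a\in\CA_0^{\le0}$, and $\RHom(Q_a,-)$ is t-exact on $\CA_0$. Put
\[
P_a=\gamma^*\pi^*Q_a,\quad P=\bigoplus P_a,\quad
M_a=\CHom_\BP(P_a,-),\quad M=\bigoplus M_a,\quad \CR=M(P).
\]
By theorem~\ref{hpd}$(b)$ we have $\CB_0=\langle P_s,\dots,P_1\rangle$, and in particular $\CR\ne0$.

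Let $G\in\widehat\CC$. By adjunction, $M_a(G)$ is the relative $\Hom$ over $\BP$ from $Q_a\boxtimes\CO$ to $\alpha_*G$. So $\alpha_*G$ has a finite filtration with factors $S_a\boxtimes M_a(G)$, in which the factors with larger $a$ are subobjects. Thus $M$ is conservative and lemma~\ref{morita} applies. Moreover,
\begin{equation}\label{coh}
G\in\CC\quad\Longleftrightarrow\quad M(G)\in\D^b(\BP).
\end{equation}

\subsection{Vanishing in positive degrees}

\begin{proposition}\label{conn}
We have $\CR\in\D^{\le0}(\BP)$.
\end{proposition}

\begin{proof}
Put $K_0=T_0=\bigoplus Q_a$. Define objects $T_n\in\CA_0$ and $K_n\in{}^\perp\CA_0$ for $n\ge1$ by the decomposition triangles
\begin{equation}\label{rec}
K_{n-1}(-1)[1]\to T_n\to K_n
\end{equation}
in $\D^b(X)$. Since the blocks $\CA_k$ decrease, induction gives $K_n\in\langle\CA_1(1),\dots,\CA_{i-n}(i-n)\rangle$ for $n\ge1$. In particular $K_i=0$.

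We first show that $T_n\in\CA_0^{\le0}$ for all $n$. Let $\mathcal N$ be the class of objects $K\in\D^b(X)$ such that
\[
\Ext^p(K,S_b(k))=0\qquad\text{for all $b$, all $k\ge1$ and all $p\le-2k$.}
\]
This class is closed under extensions and under $K\mapsto K(-1)[2]$. It contains $\CA_0^{\le0}$ by \eqref{ineq}, so it contains $K_0$. Assume that $K_{n-1}\in\mathcal N$. For $p<0$ we get
\[
\Ext^p(T_n,S_b)=\Ext^{p-1}(K_{n-1},S_b(1))=0,
\]
so $T_n\in\CA_0^{\le0}$. Then $K_n\in\mathcal N$, because it is an extension of $K_{n-1}(-1)[2]$ by $T_n$. This completes the induction.

Next we construct objects $G_n\in\D^b(\CX)$ with triangles
\begin{equation}\label{gn}
\alpha_*G_n\to\Theta_n\to K_n\boxtimes\CO(-n),
\end{equation}
where $\Theta_n$ is an iterated extension of $T_0\boxtimes\CO,\dots,T_n\boxtimes\CO(-n)$. We start with $G_0=0$ and $\Theta_0=T_0\boxtimes\CO$. Given \eqref{gn}, put $J=K_n\boxtimes\CO(-n)[-1]$. The map $J\to\alpha_*G_n$ has an adjoint $\alpha^*J\to G_n$, and we let $G_{n+1}$ be its cone.

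The cone of the unit $J\to\alpha_*\alpha^*J$ is $J\otimes\CL^{-1}[1]$. So the octahedral axiom for $J\to\alpha_*\alpha^*J\to\alpha_*G_n$ gives a triangle
\[
\Theta_n\to\alpha_*G_{n+1}\to K_n(-1)[1]\boxtimes\CO(-n-1).
\]
Apply to it the two projection functors of the decomposition $\langle\CA_0\boxtimes\D^b(\BP),{}^\perp\CA_0\boxtimes\D^b(\BP)\rangle$. In view of \eqref{rec}, this gives \eqref{gn} for $n+1$.

Since $K_i=0$, we have $\alpha_*G_i=\Theta_i$ and $G_i\in\CC$. Also $G_1=\pi^*T_0$. The cone of $G_1\to G_i$ is an iterated extension of the objects $\alpha^*(K_n\boxtimes\CO(-n))$ with $n\ge1$, which lie in ${}^\perp\CC$. Hence $G_i=\gamma^*\pi^*T_0=P$. It follows that $\CR=M(P)$ is an iterated extension of the complexes $\RHom(T_0,T_n)\otimes\CO(-n)$, and these lie in $\D^{\le0}(\BP)$.
\end{proof}

By lemma~\ref{morita} we obtain a t-structure on $\widehat\CC$ for which $M$ is t-exact. By \eqref{coh} it restricts to a bounded t-structure on $\CC$.

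\subsection{The Serre functor}

\begin{proposition}\label{serreR}
In case {\rm(R)} we have $\FS G\cong G(i)[-c]$, where $c=2i-1-\dim X$.
\end{proposition}

\begin{proof}
Let $G,G'\in\CC$. There are functorial triangles
\[
\alpha^*\alpha_*(G\otimes\CL^k)\to G\otimes\CL^k\to G\otimes\CL^{k-1}[2].
\]
For $1\le k\le i-1$ the first term lies in ${}^\perp\CC$. Hence $\CHom_\BP(G\otimes\CL^{i-1},G')\cong\CHom_\BP(G,G')[2-2i]$. Since $\omega_{\CX/\BP}\cong\CL^{1-i}\otimes\CO_\BP(i)$, duality gives
\begin{equation}\label{cy}
\CHom_\BP(G',G)^\vee\cong\CHom_\BP(G\otimes\CL^{i-1},G')(i)[\dim X-1]\cong\CHom_\BP(G,G')(i)[-c].
\end{equation}
These isomorphisms are functorial and compatible with restriction to open subsets of $\BP$.
\end{proof}

For a non-rectangular decomposition this computation is not available. We use instead that the Serre functor relates two exceptional objects of $\CB_0$.

\begin{proposition}\label{serreP}
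In case {\rm(P)} there is an integer $c$ such that $\FS[c]$ is t-exact.
\end{proposition}

\begin{proof}
Call $G\in\CC$ {\sf small} if $M(G)$ has finite support. Write $\inf$ and $\sup$ for the lowest and the highest degree of nonzero cohomology. We claim that for every exceptional $B\in\CB_0$ there are integers $u,v$ such that
\begin{equation}\label{amp}
\inf\RHom(B,G)=\inf G+u,\qquad\sup\RHom(B,G)=\sup G+v
\end{equation}
for all nonzero small $G$.

Write $B=\gamma^*\pi^*T$ with $T\in\CA_0$ exceptional, so that $\RHom(B,G)=\RHom(T,\pi_*G)$. Assume first that $G$ lies in the heart. Then $\pi_*G$ lies in $\CA_0$, and $\RHom(Q_a,\pi_*G)=\Gamma(\BP,M_a(G))$ lies in degree zero. The object $\pi_*G$ is nonzero and is supported on finitely many hyperplane sections. By (H.1) each of its indecomposable summands has rank zero, so its dimension vector satisfies
\begin{equation}\label{slope}
d_1\rank E_1=d_2\rank E_2.
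\end{equation}
By lemma~\ref{kron}$(b)$, the set $\Sigma=\{p\mid\Ext^p(B,G)\ne0\}$ does not depend on $G$. It is not empty. Otherwise $\RHom(B,B\otimes\CO_H)$ would vanish for all closed points $H\in\BP$, and $B$ would be zero. So \eqref{amp} holds in the heart with $u=\min\Sigma$ and $v=\max\Sigma$. The general case follows by truncation.

By lemma~\ref{kron}$(a)$ there is an exceptional object $B\in\CB_{j-1}$. Put $B'=\FS_\CC^{-1}(B(-j))$. For $1\le k\le j-1$ and $F\in\CB_k$, the space $\Ext^\bullet(B',F(-k))$ is dual to $\Ext^\bullet(F,B(k-j))$. This vanishes, since $F\in\CB_0$ and $B\in\CB_{j-k}$. Hence $B'$ is an exceptional object of $\CB_0$.

The functors $\FS^{\pm1}$ are $\BP$-linear, so they preserve small objects. For small $G$ we have
\[
\RHom(B',G)\cong\RHom(B,\FS G)[N-1].
\]
Applying \eqref{amp} to $B$ and to $B'$, we find constants $c,c'$ with $\inf\FS G=\inf G+c$ and $\sup\FS G=\sup G+c'$. Taking $G$ in the heart gives $c\le c'$, and taking $\FS G$ in the heart gives $c\ge c'$. So $\FS[c]$ and its inverse are t-exact on small objects.

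By Nakayama's lemma, $G\in\CC^{\le0}$ if and only if $G\otimes\CO_H\in\CC^{\le0}$ for all closed points $H$. So the equivalence $\FS[c]$ takes $\CC^{\le0}$ onto itself, and is therefore t-exact.
\end{proof}

\subsection{Vanishing in negative degrees}

\begin{theorem}\label{pure}
Assume {\rm(P)} or {\rm(R)}, and let $c$ be as above. Then $\CR$ is a sheaf of algebras in degree zero, Cohen--Macaulay of pure codimension $c$ on $\BP$, and $\CC\simeq\D^b(\BP,\CR)$. Every simple $\CR$-module has projective dimension $d=N-1-c$.
\end{theorem}

\begin{proof}
We first bound the support. Let $G=\CH^0(P)$ and $K=\CHom_\BP(G,G)$. The identity of $G$ shows that $K$ and $\CH^0(K)$ have the same support as $M(G)=\CH^0(\CR)$, which is the support of $\CR$. Both $G$ and $\FS G[c]$ lie in the heart, so \eqref{serre} gives $K^\vee\in\D^{\ge c}(\BP)$. Let $\eta$ be a generic point of the support, of codimension $e$. The complex $K_\eta$ has cohomology of finite length over the regular local ring $\CO_\eta$. Hence
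\[
\CH^e(K^\vee)_\eta=\Ext^e_{\CO_\eta}(\CH^0(K)_\eta,\CO_\eta)\ne0,
\]
and so $e\ge c$.

Put $\mathbb D=(-)^\vee[c]$. A coherent sheaf $F$ supported in codimension at least $c$ has $\CExt^{<c}(F,\CO)=0$. So $\mathbb D$ takes complexes in $\D^{\le0}$ with such support to $\D^{\ge0}$. Now $\CR\in\D^{\le0}$ by proposition~\ref{conn}, and $\mathbb D\CR=M(\FS P[c])\in\D^{\le0}$ by \eqref{serre} and t-exactness. Applying $\mathbb D$, we see that both complexes lie in degree zero. So $\CR$ is a sheaf, and $\CExt^p(\CR,\CO)=0$ for $p\ne c$. This means that it is Cohen--Macaulay of pure codimension $c$. The equivalence follows from lemma~\ref{morita} and \eqref{coh}.

Finally, $\FS_\CC[-d]$ is t-exact. Let $G$ be a simple module and put $G'=\FS_\CC G[-d]$. For every coherent module $F$ we have $\Ext^p(G,F)\cong\Ext^{d-p}(F,G')^*$. This vanishes for $p>d$, and is nonzero for $p=d$ and $F=G'$. Since $G$ is supported at a point, these groups can be computed in an affine neighbourhood of it.
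\end{proof}

\begin{remark}
In case (P) we have $\RHom(E_1,E_2)^*\cong\RHom(Q_2,Q_1)\cong\RHom(P_2,P_1)$. The last complex is the cohomology of a summand of the sheaf $\CR$, so it has no terms in negative degrees. Thus $\Ext^{>0}(E_1,E_2)=0$. This is an additional assumption in \cite{K1}.
\end{remark}

\section{Semiorthogonal decompositions}

We prove part 3) of theorem~\ref{main} with $\CR$ in place of $\Cl$. The two algebras are identified in the next section.

Let $\CR_L$ be the derived restriction of $\CR$ to $\PP(L)$. By lemma~\ref{morita}, the second category in theorem~\ref{hpd}$(d)$ is $\Perf(\PP(L),\CR_L)$. It is proper, and the components $\CB_k$ are smooth and proper, hence admissible in it. So we can mutate $\CK'_L$ to the left. Both decompositions of theorem~\ref{hpd}$(d)$ then have the form $\CT=\langle\CK,\CE\rangle$, where $\CT$ is proper, $\CE$ is smooth and proper, and $\CK\simeq\CK_L$. It remains to pass from perfect complexes to bounded ones.

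For a proper category $\CT$, let $\CT^{\rm f}\subset\Ind\CT$ consist of the objects $F$ such that $\Ext^\bullet(T,F)$ is finite-dimensional for all $T\in\CT$. Each of our two categories is generated by the twists of its structure algebra. By Beilinson's resolution, a complex on a projective space is bounded and coherent if and only if all its twists have finite-dimensional cohomology. So $\CT^{\rm f}$ is $\D^b(X_L)$ in the first case and $\D^b(\PP(L),\CR_L)$ in the second.

\begin{lemma}
We have $\CT^{\rm f}=\langle\CK^{\rm f},\CE\rangle$.
\end{lemma}

\begin{proof}
We have $\Ind\CT=\langle\Ind\CK,\Ind\CE\rangle$. If $F\in\CT^{\rm f}$, then its component in $\Ind\CE$ lies in $\CE^{\rm f}$. Since $\CE$ is smooth and proper, $\CE^{\rm f}=\CE\subset\CT^{\rm f}$. So the other component of $F$ lies in $\CT^{\rm f}\cap\Ind\CK$. This intersection equals $\CK^{\rm f}$, because there are no maps from $\CE$ to $\Ind\CK$.
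\end{proof}

The required decompositions follow, with $\CC_L=\CK_L^{\rm f}$. Both $\CO_X$ and $\CR$ are Cohen--Macaulay. So if a section has expected dimension, its equations form a regular sequence, and the derived section is the ordinary one.

\section{General construction of $Y$}

\subsection{Clifford modules}

Let $M_1,\dots,M_s$ be quasicoherent sheaves on $\BP$. Consider the graded sheaf $T=\bigoplus E_a\boxtimes M_a$, with the $a$-th summand in degree $\ell_a$. By the definition of $\Cl$, a $\Cl$-module structure on $\bigoplus M_a$ is the same as a sequence of maps
\[
\delta_k:T\to T\otimes\CL^k\quad(k\ge0),\qquad\deg\delta_k=1-2k,
\]
whose sum $\delta$ satisfies $\delta^2=w$. We call the exponent of $\CL$ the {\sf weight}. In particular $(T,\delta_0)$ is a complex, and we call complexes with terms of this form {\sf linear}. Since $\CX$ is flat over $\BP$, multiplication by $w$ is injective on $T$.

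Following \cite{Sh,E}, put $\widetilde T=\bigoplus_{n\ge0}T\otimes\CL^{-n}[2n]$. Let $\delta_k$ act from the $n$-th summand to the $(n-k)$-th, and by zero if $k>n$. Then $\delta^2=wt$, where $t:\widetilde T\to\widetilde T\otimes\CL^{-1}[2]$ is the projection which kills the summand $n=0$. Hence
\[
\Sh(T,\delta)=(\widetilde T|_\CX,\delta)
\]
is a complex on $\CX$.

\begin{lemma}\label{sham}
The map $(T,\delta_0)\to\alpha_*\Sh(T,\delta)$ is a quasi-isomorphism. Hence $\Sh(T,\delta)$ lies in the heart of $\widehat\CC$, and $M_a(\Sh(T,\delta))\cong M_a$ functorially.
\end{lemma}

\begin{proof}
Consider $\widetilde T\oplus\widetilde T\otimes\CL^{-1}[1]$ with the differential $(x,y)\mapsto(\delta x+wy,-tx-\delta y)$. Its projection to $\widetilde T|_\CX$ is a quasi-isomorphism, because $w$ is injective. The embedding of $T$ into it is a quasi-isomorphism, because $t$ is surjective with kernel $T$.
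\end{proof}

\begin{lemma}\label{cone}
Let $T,T'$ be linear complexes, let $I$ be a bounded below complex of injectives on $\CX$, and let $T'\to\alpha_*I$ be a quasi-isomorphism. Then the target of the map
\[
\Hom^\bullet(T,T'\otimes\CL^k)\to\Hom^\bullet(T,\alpha_*I\otimes\CL^k)
\]
computes $\RHom(T,T'\otimes\CL^k)$. The cone of this map is acyclic in degrees $\le0$ if $k=0$, and in degrees $\le1-2k$ if $k\ge1$.
\end{lemma}

\begin{proof}
The derived restriction of $T$ to $\CX$ is the ordinary one, so the first claim follows by adjunction. Using the stupid filtrations of $T$ and $T'$, we see that the cohomology of the cone is built from subquotients of the groups
\[
\Ext^q(E_a\boxtimes M_a,E_b(k)\boxtimes M'_b(k)),\qquad q\ge1,
\]
placed in degree $q+\ell_b-\ell_a$. By (H.2) and the K\"unneth formula, such a group can be nonzero only if $\ell_b-\ell_a\ge0$ in the case $k=0$, and only if $\ell_b-\ell_a\ge1-2k$ in the case $k\ge1$.
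\end{proof}

\begin{proposition}\label{cliff}
The functor $\Sh$ is an equivalence from quasicoherent $\Cl$-modules to the heart of $\widehat\CC$. Moreover, $\CH^0(\CR)\cong\Cl$.
\end{proposition}

\begin{proof}
For a complex $(I,d)$ on $\CX$, a chain map $\Sh(T,\delta)\to I$ is the same as a sequence of maps $\eps_k:T\to\alpha_*I\otimes\CL^k$ of degree $-2k$ whose sum satisfies $d\eps=\eps\delta$.

{\it Full faithfulness.} Let $\eps':\Sh(T',\delta')\to I$ be a bounded below injective resolution. Composition with $\eps'$ is a chain map
\[
\prod_{k\ge0}\Hom^\bullet(T,T'\otimes\CL^k)[-2k]\longrightarrow
\prod_{k\ge0}\Hom^\bullet(T,\alpha_*I\otimes\CL^k)[-2k].
\]
The source has the differential $\phi\mapsto\delta'\phi-(-1)^{\deg\phi}\phi\delta$. The target is $\Hom^\bullet(\Sh(T,\delta),I)$. The weight filtration is finite in each degree, so by lemma~\ref{cone} this map is bijective on $H^0$. By (H.2), the source vanishes in negative degrees and equals $\bigoplus\Hom(M_a,M'_a)$ in degree zero. Its cycles of degree zero are the homomorphisms of $\Cl$-modules.

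{\it Essential surjectivity.} Let $G$ lie in the heart, and let $I$ be a bounded below injective resolution of $G$. Group the factors of the filtration of $\alpha_*G$ according to their level. The factor of level $\ell$ is then a sheaf in degree $\ell$. A morphism in the derived category from a sheaf in degree $p$ to a complex which starts in degree $p$ is a chain map. So descending induction on $\ell$ shows that $\alpha_*G$ is isomorphic to a linear complex $(T,\delta_0)$. By adjunction, as in lemma~\ref{cone}, this isomorphism is given by a chain map $\eps_0:T\to\alpha_*I$.

Let $k\ge1$. Suppose that $\delta=\sum_{n<k}\delta_n$ and $\eps=\sum_{n<k}\eps_n$ satisfy $\delta^2=w$ and $d\eps=\eps\delta$ in weights less than $k$. Let $x$ and $y$ be the parts of weight $k$ of $\delta^2-w$ and of $\eps\delta-d\eps$. Since $w\eps=0$, we have the identities
\[
[\delta,\delta^2-w]=0,\qquad d(\eps\delta-d\eps)+(\eps\delta-d\eps)\delta=\eps(\delta^2-w).
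\]
In weight $k$ they give $[\delta_0,x]=0$ and $dy+y\delta_0=\eps_0x$. So $(x,y)$ is a cycle of degree $1-2k$ in the cone of lemma~\ref{cone}, and is therefore a boundary. This means that there are $\delta_k$ and $\eps_k$ with
\[
x+\delta_0\delta_k+\delta_k\delta_0=0,\qquad y+\eps_0\delta_k+\eps_k\delta_0-d\eps_k=0.
\]
These are the required equations in weight $k$. By induction we obtain a $\Cl$-module $(T,\delta)$ and a chain map $\eps:\Sh(T,\delta)\to I$. It is a quasi-isomorphism by lemma~\ref{sham}, because $\eps_0$ is.

{\it The algebras.} The same argument works over every affine open $U\subset\BP$, compatibly with restriction. It gives an $\CO(U)$-linear equivalence between $\Cl(U)$-modules and $\CH^0(\CR)(U)$-modules which commutes with the forgetful functors. A ring is recovered from the endomorphisms of its forgetful functor. So we get compatible isomorphisms $\Cl(U)\cong\CH^0(\CR)(U)$, which take $e_a$ to the projector onto $P_a$.
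\end{proof}

Together with theorems~\ref{hpd} and~\ref{pure} and section~4, this proves parts 1) and 3) of theorem~\ref{main}.

\subsection{The centre}

We now prove part 2). A finitely generated $\kk$-algebra, finite over its centre, is called {\sf homologically homogeneous} if all its simple modules have the same finite projective dimension. Such an algebra is a finite product of prime ones \cite[Theorem~5.3]{BH}. The centre of each factor is a normal Cohen--Macaulay domain with rational singularities \cite[Theorems~1.1 and~2.3]{SV}.

By theorem~\ref{pure} this applies to $\Cl(U)$ for every affine $U\subset\BP$. So $Y$ is normal, has rational singularities, is finite over $\BP$ and has dimension $N-1-c$. The algebra $\Cl$ is generically Azumaya over it.

Suppose that $Y$ is disconnected. Then $\CC$ is an orthogonal sum of two nonzero $\BP$-linear categories, and the blocks $\CB_k$ split accordingly. The dual category of $\CC$ is then the orthogonal sum of their duals. Each of these is nonzero, because duality preserves the largest block. By theorem~\ref{hpd}$(c)$ this decomposes $\D^b(X)$, which is impossible for connected $X$. So $Y$ is irreducible.

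Now assume (R). Then $N-1-c=\dim X+N-2i$. Take $G=G'=P$ in \eqref{cy}. By functoriality and duality for the finite map $g$, we get an isomorphism of $\Cl$-bimodules
\begin{equation}\label{sym}
\CHom_{\CO_Y}(\Cl,\omega_Y)\cong\Cl(i-N).
\end{equation}
A central section of the left side vanishes on commutators. So it is the product of the reduced trace and a section of $\omega_Y$. Taking centres in \eqref{sym}, we obtain $\omega_Y\cong\CO_Y(i-N)$. It then follows from \eqref{sym} that the trace form identifies $\Cl$ with $\CHom_{\CO_Y}(\Cl,\CO_Y)$.

Over the smooth locus of $Y$ the Cohen--Macaulay sheaf $\Cl$ is locally free. Its fibres there have nondegenerate trace form, so they are semisimple and $\Cl$ is Azumaya. Conversely, $Y$ is smooth where $\Cl$ is Azumaya, because $\Cl$ has finite global dimension. This completes the proof of theorem~\ref{main}.\qed

\subsection{Comparison with Azumaya duals}

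\begin{proposition}\label{compare}
Assume {\rm(P)}. Let $U\subset\BP$ be open, let $g':Y'\to U$ be projective, and let $\CA'$ be an Azumaya algebra on $Y'$. Suppose that there is a $U$-linear equivalence $\D^b(Y',\CA')\simeq\D^b(U,\Cl)$. Then $Y'\cong g^{-1}(U)$, and over this open set $\Cl$ is an Azumaya algebra Morita equivalent to $\CA'$.
\end{proposition}

\begin{proof}
Coherent modules extend from $U$ to $\BP$, so the Grothendieck group of $\D^b(U,\Cl)$ is spanned by the classes of the $P_a(k)$. Let $G$ be a small object supported over $U$. The numbers $d_a=\chi(P_a(k),G)$ do not depend on $k$ and satisfy \eqref{slope}. Hence all the functionals $\chi(-,G)$ are proportional.

Suppose that a fibre of $g'$ contains a curve. A module supported on this curve and a module supported at a point have Hilbert polynomials of degrees $1$ and $0$. They give non-proportional functionals, which is a contradiction. So $g'$ is finite.

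The variety $Y'$ is smooth, since $\Cl$ has finite global dimension. Let $P'$ be the object corresponding to $P$. The pushforward under $g'$ of its derived endomorphism algebra is the sheaf $\Cl|_U$. So this algebra is itself a sheaf, and its derived fibres have no positive cohomology. Hence each derived fibre of $P'$ lies in a single degree. These fibres are nonzero, since $P'$ is a generator over $U$. Thus $P'$ is locally a shift of a nonzero projective module. So $\CEnd_{\CA'}(P')$ is an Azumaya algebra on $Y'$, Morita equivalent to $\CA'$, whose pushforward is $\Cl|_U$. Taking centres gives $Y'\cong g^{-1}(U)$.
\end{proof}

Given data satisfying (C.1)--(C.8) of \cite{K1}, it is proved there that $(*)$ is full and that such an equivalence exists over $U=\BP\setminus\mathbf Z$. So $(Y,\Cl)$ compactifies every dual in the sense of \cite{K1}. Taking $U=\BP$, we see that a compact Azumaya dual exists only if $Y$ is smooth.

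\begin{remark}
In \cite[\S5]{K1} the dual is sought among moduli spaces of representations of the Kronecker quiver, and the choice of the dimension vector is left open. It can be made as follows.

In case (P), a finite-dimensional module over the fibre of $\Cl$ at $H$ is a representation for which $\delta_0:E_1\otimes M_1\to E_2\otimes M_2$ is injective, with cokernel annihilated by $H$. The map $\delta_1$ is then determined. Such a representation is semistable for $\theta=d_2\rank E_2-d_1\rank E_1$. By the snake lemma, its subrepresentations with $\theta=0$ are exactly its submodules. So simple modules correspond to stable representations. The Azumaya locus parametrizes the simple modules of maximal dimension \cite[Proposition~3.1]{BG}. Therefore one should take the largest dimension vector for which such a stable representation exists.
\end{remark}

\section{Examples}

\subsection{Exceptional pairs}

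Case (P) gives one construction for several known dualities. These are the dualities for $\Gr(2,5)$ and the spinor tenfold \cite{K1}, for the double Veronese embeddings \cite{K3}, and for smooth quadrics \cite{KP}.

For $\LGr(3,6)$ and the $G_2$ Grassmannian, \cite{K1} finds the part of the dual which lies over $\BP\setminus\mathbf Z$. Since $Y$ is normal, irreducible and finite over $\BP$, this part determines it by proposition~\ref{compare}. For $\LGr(3,6)$ we get the dual quartic in $\PP^{13}$, which is normal since it is smooth in codimension two. For $G_2$ we get the double covering of $\PP^{13}$ branched in the dual sextic. Both are singular, so in neither case is there a compact Azumaya dual.

\subsection{Self-dual collections}

\begin{lemma}\label{selfdual}
Let an exceptional collection of vector bundles $E_a$ generate the block of a rectangular Lefschetz decomposition of length $i$. Suppose that $E_a^*\cong E_a(-\ell_a)$ and $|\ell_a-\ell_b|<i$ for all $a,b$. Then {\rm(H.2)} holds.
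\end{lemma}

\begin{proof}
Let $a\ne b$, $k\ge0$ and $\ell_b+2k\le\ell_a$. Put $t=k+\ell_b-\ell_a$, so that $-i<t\le-k$. Then $\Ext^\bullet(E_a,E_b(k))\cong\Ext^\bullet(E_b,E_a(t))$. This vanishes if $t<0$. If $t=0$, then $k=0$, and one of the two sides vanishes because the collection is exceptional.
\end{proof}

For example, the lemma applies to the block $(\CO,\CU^*,\dots,S^{m-1}\CU^*)$ on $\Gr(2,2m+1)$ constructed in \cite{K4}. It gives generators and relations for the Pfaffian dual studied in \cite{RS}.

\subsection{Adjoint varieties}

Let $\kk=\mathbb C$, and let $X\subset\PP(\fg)$ be as in theorem~\ref{thB}. Then $\omega_X\cong\CO_X(-i)$ and $\dim X=2i-1$. There is a rectangular Lefschetz decomposition of length $i$ with the following block.
\[
\begin{array}{c|c|c|l|l|l}
\fg&i&s&\text{block}&\text{levels}&\text{reference}\\\hline
B_m&2m-2&m&\CO,\CU^*,\dots,S^{m-2}\CU^*,\CS&0,1,\dots,m-2,1&\text{\cite[Theorem 7.1]{K4}}\\
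F_4&8&3&\CO,\CU^{\omega_4},\widetilde T_X&0,1,1&\text{\cite[Theorem 1.1]{Sm}}\\
G_2&3&2&\CO,\CU^*&0,1&\text{\cite[\S6.4]{K1}}
\end{array}
\]
Here $\CU$ is the tautological bundle of rank two, $\CS$ is the spinor bundle, and $\CU^{\omega_4}$ has rank six. The bundle $\widetilde T_X$ is the nontrivial extension of $T_X$ by $\CO_X$.

Each of these bundles satisfies $E^*\cong E(-\ell)$. For the irreducible homogeneous ones this holds because the corresponding representation of the semisimple part of the Levi subgroup is self-dual. The bundle $\widetilde T_X$ is the descent of the tangent bundle of the minimal nilpotent orbit, and the isomorphism is given by the Kirillov--Kostant form. So by lemma~\ref{selfdual} we are in case (R), after ordering the bundles by level, and $c=0$.

Identify $\fg^*$ with $\fg$. Let $\ft$ be a Cartan subalgebra and $W$ the Weyl group. The number of long roots is $si$. Let $\Delta$ be the invariant polynomial on $\fg$ whose restriction to $\ft$ is their product. It is irreducible, since $W$ is transitive on the long roots and the product of the positive ones is not invariant. The long simple roots form a chain with $s-1$ vertices. Let $\rho:W\to\mathfrak S_s$ send their reflections to consecutive transpositions, and the short reflections to the identity. The following statement is a precise form of theorem~\ref{thB}.

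\begin{theorem}
The dual of $X$ is $(Y,\Cl)$, where $g:Y\to\PP(\fg)$ is the normal flat covering of degree $s$ with discriminant $\Delta$ and monodromy $\rho$. In type $B_m$ write
\[
\det(\lambda-H)=\lambda\,(\lambda^{2m}+a_2(H)\lambda^{2m-2}+\dots+a_{2m}(H)).
\]
Then $Y$ is the hypersurface $y^m+a_2y^{m-1}+\dots+a_{2m}=0$ in the total space of $\CO_{\PP(\fg)}(2)$.
\end{theorem}

\begin{proof}
Since $c=0$, both $\Cl$ and $g_*\CO_Y$ are locally free on $\BP$. By \eqref{cy} each fibre $\Cl_H$ is a Frobenius algebra. If $X_H$ is smooth, then $\Cl_H$ has finite global dimension by part 3) of theorem~\ref{main}, so it is semisimple. In this case $g$ is \'etale over $H$, and $X_H$ has a full exceptional collection of length $\deg g+s(i-1)$.

Let $0\ne H\in\ft$. Then $X_H$ is invariant under the maximal torus. It contains all the fixed points of $X$, which are the long root spaces $[e_\beta]$. So its Euler characteristic is $si$. By Borel's fixed point theorem, $X_H$ is singular only if it is singular at some $[e_\beta]$. This happens exactly when $H\perp[\fg,e_\beta]$, that is, when $\beta(H)=0$. Taking $H$ general, we get $\deg g=s$.

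The set of $H\in\fg$ with singular $X_H$, together with $0$, is closed and invariant. So it contains the semisimple part of each of its points, and therefore lies in $\{\Delta=0\}$. Since $\omega_{Y/\BP}\cong\CO_Y(i)$, we have $(g_*\CO_Y)^\vee\cong g_*\CO_Y(i)$. So the discriminant of $g$ has degree $si$, and it must be a scalar multiple of $\Delta$. As $Y$ is normal and $\Delta$ is reduced, the local monodromy around $\{\Delta=0\}$ is a transposition.

The regular semisimple locus of $\fg$ fibres over $\ft^{\rm reg}/W$ with simply connected fibres. So its fundamental group is the braid group of $W$ \cite{Br}. It surjects onto the fundamental group of $\BP\setminus\{\Delta=0\}$. The standard generators are loops around the components of the discriminant of $\fg$. So the short generators act trivially on a fibre of $g$, and the $s-1$ long ones act by transpositions. These act transitively, since $Y$ is irreducible. Hence they are the edges of a tree on $s$ vertices. By the braid relations, consecutive edges meet and the others are disjoint. So the tree is a path and the monodromy is $\rho$.

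In type $B_m$ the displayed hypersurface is a covering with monodromy $\rho$. Its discriminant is $\pm\Delta$, which is reduced, so it is normal. Hence it coincides with $Y$.
\end{proof}

\subsection{The role of the hypotheses}

Fullness in theorem~\ref{thA} is not automatic. The pair $(\CO,\CO(1))$ on a smooth cubic fivefold, in its double Veronese embedding, gives a collection $(*)$ which is not full.

Conditions (H.1)--(H.3) alone do not suffice for three bundles. Take $X=\PP(V)=\PP^2$ with the single block $(\CO,\CO(1),\CO(2))$ and levels $0,1,2$. Then all fibres of $\CC$ are equivalent to $\D^b(\PP^1)$, which is incompatible with part 2) of theorem~\ref{main}.

Finally, (H.2) cannot be dropped in case (R). Formula \eqref{cy} does not use it. If $\CC$ is $\BP$-linearly equivalent to the derived category of a coherent sheaf of algebras, then \eqref{cy} forces $c\ge0$, that is, $\dim X\le2i-1$. This fails for $\PP^2$ in its triple Veronese embedding. We do not know whether, for more than two bundles, this inequality alone implies that the dual is a sheaf of algebras.

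\end{document}
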